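\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Hodge}{{\ast}}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}

\title{A Short Classification of Integrable Killing Tensors\\ on the 3-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"obel proved that a Killing tensor on $S^3$ is integrable exactly when its algebraic curvature tensor is diagonal in some orthonormal basis and the diagonal entries satisfy one cubic equation. We derive this theorem directly from the definition of integrability, with no assumption on the multiplicities of the eigenvalues. The diagonal form comes from a trace identity and a plane of maximal sectional curvature. The cubic is the determinant of a system of three linear equations attached to each eigenvector. Neither Young tableaux nor the algebraic integrability conditions are needed.
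\end{abstract}

\section{Introduction}

\subsection{The problem}

Orthogonal coordinates that separate the Hamilton--Jacobi equation on a Riemannian manifold are detected by quadratic first integrals of the geodesic flow. The integrals are given by Killing tensors, and the coordinate directions are eigendirections of these tensors. One therefore wants to know which Killing tensors have eigendirections that fit together to a coordinate system.

\begin{Definition}\label{def:integrable}
A \emph{Killing tensor} is a symmetric tensor field $K$ with $(\nabla_vK)(v,v)=0$ for all tangent vectors $v$. We use the metric to view it as a field of endomorphisms as well. It is \emph{integrable} if an open dense set is covered by charts whose coordinate vectors are eigenvectors of~$K$.
\end{Definition}

In dimension two every Killing tensor is integrable, so among spheres the first case of interest is the following.

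\begin{Problem}\label{prob}
Find all integrable Killing tensors on the round sphere $S^3$, and decide which of them are related by an isometry.
\end{Problem}

\subsection{Prior results}

The classification of separation coordinates on spheres goes back to Eisenhart \cite{Eisenhart} in dimension three and to Kalnins and Miller \cite{KM} in general; see \cite{BKM,CMS} for later treatments. The associated families of commuting Killing tensors, the St\"ackel systems, have a diagonal normal form \cite{BKW}, from which Sch\"obel and Veselov determined their moduli space \cite{SV}. These results apply to a single Killing tensor once it is known to lie in a St\"ackel system. For an integrable tensor with multiple eigenvalues this is not clear in advance.

Problem~\ref{prob} was solved in full by Sch\"obel \cite{S14}. His proof rests on the main theorem of \cite{S12}, which uses the representation theory of the symmetric group to convert the Nijenhuis conditions \cite{Nijenhuis} into a quadratic and a cubic tensor equation. After the quadratic equation has been exploited, diagonalisability follows from a trigonometric parametrisation of the Weyl eigenvalues and two evaluations of the cubic equation. A third evaluation settles the diagonal case. We know of no shorter published proof that covers multiple eigenvalues.

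\subsection{Method and results}

Let $S^3$ be the unit sphere in an oriented Euclidean space $(V,g)$ of dimension four. An \emph{algebraic curvature tensor} is a four-linear form $R$ on $V$ with
\[
R_{ijkl}=-R_{jikl}=R_{klij},\qquad R_{ijkl}+R_{iklj}+R_{iljk}=0.
\]
The results are phrased through the standard fact \cite{MMS} that
\begin{equation}\label{eq:K}
K_x(v,w)=R(x,v,x,w),\qquad x\in S^3,\quad v,w\perp x,
\end{equation}
is an $\mathrm O(V)$-equivariant linear bijection between algebraic curvature tensors and Killing tensors on $S^3$. We call $R$ \emph{diagonal} in an orthonormal basis, indexed by $0,1,2,3$, if $R_{ijkl}=0$ whenever $\{i,j\}\ne\{k,l\}$. Throughout, $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$. The six entries of a diagonal tensor can be written uniquely as
\begin{equation}\label{eq:entries}
a_\alpha:=R_{0\alpha0\alpha}=w_\alpha+t_\alpha+\tfrac s{12},\qquad
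b_\alpha:=R_{\beta\gamma\beta\gamma}=w_\alpha-t_\alpha+\tfrac s{12},
\end{equation}
with $w_1+w_2+w_3=0$. Following \cite{S14}, we form the trace free matrix
\[
M=\begin{pmatrix}\Delta_1&-t_3&t_2\\ t_3&\Delta_2&-t_1\\ -t_2&t_1&\Delta_3\end{pmatrix},
\qquad \Delta_\alpha=w_\beta-w_\gamma.
\]
We realise $S_4$ as the group of signed $3\times3$ permutation matrices with an even number of minus signs. These are the symmetries of the standard octahedron that preserve a chequerboard colouring of its faces.

Our purpose is a short proof of Sch\"obel's classification \cite[Theorems~1.13 and~1.14]{S14}, which consists of the next two statements.

\begin{Theorem}[diagonal form]\label{thm:diag}
The algebraic curvature tensor of an integrable Killing tensor on $S^3$ is diagonal in some orthonormal basis of $V$.
\end{Theorem}

\begin{Theorem}[the cubic and its symmetries]\label{thm:cubic}
Fix an orthonormal basis of $V$.
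\begin{enumerate}
\item A diagonal algebraic curvature tensor defines an integrable Killing tensor if and only if $\det M=0$.
\item Two diagonal algebraic curvature tensors are related by an isometry if and only if they have the same $s$ and their matrices satisfy $\tilde M=(\det G)\,GMG^{-1}$ for some $G\in S_4$.
\end{enumerate}
\end{Theorem}

Adding a multiple of the metric to $K$ changes only $s$, and the sign $\det G$ disappears on projectivisation. Hence, up to isometries, scaling and addition of the metric, the integrable Killing tensors outside $\mathbb Rg$ correspond to the points of the cubic $\{\det M=0\}\subset\mathbb P^4$ modulo conjugation by $S_4$. This cubic is the \emph{Killing--St\"ackel variety} of \cite{S14}.

The proof takes place in eigenframes of $K$, where integrability means that three components of $R$ vanish. This criterion follows from the Frobenius theorem and replaces all of \cite{S12}. Two observations then replace the computations with the cubic tensor equation. First, a suitable plane of maximal sectional curvature is an eigenvector of $R$ on $\Lambda^2V$. Together with a trace identity, this gives Theorem~\ref{thm:diag}. Second, for diagonal $R$ every eigenvector of $K$ yields a solution of a $3\times3$ linear system with determinant $2\det M$. Both directions of the criterion $\det M=0$ are read off from this system.

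Several ingredients have earlier sources. Working in an eigenframe is classical \cite{Eisenhart}, and \cite{S16} contains a pointwise analysis close to our Proposition~\ref{prop:criterion}. The use of the Hodge star and the conclusion of Lemma~\ref{lem:trace} are from \cite[Section~3.1]{S14}. Our proof of that lemma uses the argument behind the characterisation of four-dimensional Einstein metrics by Singer and Thorpe \cite{ST}. Extremal planes are the usual route to the normal form of Einstein curvature tensors \cite{Berger,ST}, and the products of Pl\"ucker coordinates in Section~\ref{sub:cubic} are those that define Reye's tetrahedral line complexes. No result of these works is assumed below.

\subsection{Generalisations}

Like the original proof, ours depends on the Hodge star acting on $\Lambda^2V$, and hence on $\dim V=4$. It does not decide the conjecture in \cite{S14} that Theorem~\ref{thm:diag} holds on every $S^n$.

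\subsection{Structure of the article}

Section~\ref{sec:frames} expresses integrability in an eigenframe, and Section~\ref{sec:solution} proves the two theorems. Section~\ref{sec:consequences} is a supplement that recovers the isometry invariants and the parametrisation found in \cite{S14}. For the applications to St\"ackel systems and separation coordinates we refer to \cite{S14,SV}.

\section{Properties of eigenframes}\label{sec:frames}

\subsection{Algebraic identities}

For a positively oriented orthonormal basis $e_0,\dots,e_3$ of $V$, write $e_{ij}=e_i\wedge e_j$. The $e_{ij}$ with $i<j$ form an orthonormal basis of $\Lambda^2V$. The Hodge star $\Hodge$ is the symmetric involution exchanging $e_{0\alpha}$ and $e_{\beta\gamma}$. A bivector $\omega$ is \emph{self-dual} if $\Hodge\omega=\omega$ and \emph{anti-self-dual} if $\Hodge\omega=-\omega$. It is decomposable, that is, of the form $u\wedge v$, exactly when it satisfies the Pl\"ucker relation $\langle\omega,\Hodge\omega\rangle=0$.

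Define the symmetric endomorphism $\bR$ of $\Lambda^2V$ by $\langle\bR e_{ij},e_{kl}\rangle=R_{ijkl}$, and put
\[
c_\alpha:=R_{0\alpha\beta\gamma}.
\]
The Bianchi identity reads
\begin{equation}\label{eq:Bianchi}
\tfrac12\tr(\Hodge\bR)=c_1+c_2+c_3=0.
\end{equation}

\begin{Definition}
The basis $e_0,\dots,e_3$ is an \emph{eigenframe} at $x\in S^3$ if $e_0=x$ and $K_xe_\alpha=\lambda_\alpha e_\alpha$ for some numbers $\lambda_\alpha$. An eigenframe is \emph{adapted} if $c_1=c_2=c_3=0$.
\end{Definition}

In an eigenframe we have $R_{0\alpha0\alpha}=\lambda_\alpha$ and $R_{0\alpha0\beta}=R_{0\alpha0\gamma}=0$. Therefore $\omega=e_{0\alpha}$ satisfies
\begin{equation}\label{eq:three}
\langle\omega,\Hodge\omega\rangle=0,\qquad
\langle\bR\omega,\Hodge\omega\rangle=c_\alpha,\qquad
\langle\bR\omega,\Hodge\bR\omega\rangle=2\lambda_\alpha c_\alpha.
\end{equation}

\subsection{Reformulation of integrability}

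Let $U\subseteq S^3$ be the open dense set on which the multiplicities of the eigenvalues of $K$ are locally constant. Near each point of $U$ there is a smooth field of eigenframes. For such a field, set $\Gamma_\alpha=g(\nabla_{e_\alpha}e_\beta,e_\gamma)$. Differentiating \eqref{eq:K} gives
\[
(\nabla_uK)(v,w)=R(u,v,x,w)+R(x,v,u,w),
\]
because the ambient and covariant derivatives of a tangent field differ by a multiple of $x$. Thus $(\nabla_{e_\alpha}K)(e_\beta,e_\gamma)=c_\gamma-c_\beta$. Computing the same quantity from $K(e_\beta,e_\gamma)=0$, we find
\begin{equation}\label{eq:Gamma}
(\lambda_\beta-\lambda_\gamma)\Gamma_\alpha=c_\gamma-c_\beta.
\end{equation}

\begin{Proposition}[integrability criterion]\label{prop:criterion}
$K$ is integrable if and only if every smooth local field of eigenframes on $U$ is adapted. In that case there is an adapted eigenframe at every point of~$S^3$.
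\end{Proposition}

\begin{proof}
Integrability is equivalent to the involutivity, on $U$, of $E^\perp$ for each eigendistribution $E$. Indeed, in a chart as in Definition~\ref{def:integrable}, $E^\perp$ is locally spanned by coordinate fields, and involutivity extends to all of $U$ by continuity. Conversely, the Frobenius theorem provides $\operatorname{rank}E$ local functions whose gradients span $E$. Taken over all $E$, these functions form a chart of the required kind.

Involutivity is automatic in rank at most one, and $g([e_\beta,e_\gamma],e_\alpha)=\Gamma_\beta+\Gamma_\gamma$. So $K$ is integrable if and only if
\begin{equation}\label{eq:Frobenius}
\Gamma_\beta+\Gamma_\gamma=0\qquad\text{whenever $\lambda_\alpha$ is a simple eigenvalue.}
\end{equation}
By \eqref{eq:Gamma}, this is equivalent to $c_1=c_2=c_3$ for each pattern of multiplicities:
\begin{itemize}
\item If all eigenvalues are simple, both conditions say $\Gamma_1=\Gamma_2=\Gamma_3=0$.
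\item If $\lambda_\alpha\ne\lambda_\beta=\lambda_\gamma$, then $c_\beta=c_\gamma$ and $\Gamma_\beta=\Gamma_\gamma=(c_\beta-c_\alpha)/(\lambda_\alpha-\lambda_\beta)$.
\item If all eigenvalues agree, both conditions hold.
\end{itemize}
The first claim now follows from \eqref{eq:Bianchi}. For the second, the adapted eigenframes form a compact set. Their base points thus form a closed subset of $S^3$, and this subset contains $U$.
\end{proof}

\begin{Remark}
One may equally start from the Nijenhuis conditions. Up to normalisation, the $e_\alpha$-component of the Nijenhuis torsion on $(e_\beta,e_\gamma)$ is $n_\alpha=(\lambda_\alpha-\lambda_\beta)(\lambda_\alpha-\lambda_\gamma)(\Gamma_\beta+\Gamma_\gamma)$, and the conditions read $\sum_\alpha\lambda_\alpha^kn_\alpha=0$ for $k=0,1,2$. Only simple eigenvalues contribute to these sums, so by Vandermonde's determinant the conditions amount to \eqref{eq:Frobenius}.
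\end{Remark}

\section{Solution of the integrability condition}\label{sec:solution}

We now prove Theorems~\ref{thm:diag} and~\ref{thm:cubic}.

\subsection{Two consequences of integrability}

\begin{Lemma}[maximal plane]\label{lem:max}
If $K$ is integrable, then $\bR$ has a decomposable eigenvector.
\end{Lemma}

\begin{proof}
Take an adapted eigenframe at a point where the largest eigenvalue of $K$ attains its maximum over $S^3$. After a cyclic relabelling, this maximum is $\lambda_1$. Now consider $K$ at the point $e_1\in S^3$. Since $K_{e_1}(e_0,e_0)=R_{1010}=\lambda_1$, the vector $e_0$ maximises the quadratic form $K_{e_1}$ among unit tangent vectors, and so is an eigenvector of it. This means $R_{1012}=R_{1013}=0$. As the frame is an adapted eigenframe, we also have $R_{0102}=R_{0103}=R_{0123}=0$. Hence $\bR e_{01}=\lambda_1e_{01}$.
\end{proof}

\begin{Lemma}[trace identity]\label{lem:trace}
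If $K$ is integrable, then $\tr(\Hodge\bR^2)=0$ and $\bR$ commutes with $\Hodge\bR\Hodge$.
\end{Lemma}

\begin{proof}
Let $q$ be the quadratic form of the symmetric endomorphism $\mathbf Q=\bR\Hodge\bR$. Given $x\in S^3$, an adapted eigenframe at $x$ provides an orthonormal basis $e_{01},e_{02},e_{03}$ of $x\wedge V$ on which $q$ vanishes, by \eqref{eq:three}. So the restriction of $q$ to $x\wedge V$ is trace free for every $x$. For an \emph{arbitrary} orthonormal basis of $V$ it follows that
\[
\sigma_i:=\sum_{j\ne i}q(e_{ij})=0,\qquad i=0,1,2,3.
\]
The sum of these four equations gives $\tr\mathbf Q=0$, which is the first claim. The combination $\sigma_0+\sigma_1-\sigma_2-\sigma_3$ gives $q(e_{01})=q(e_{23})$, so $q(\omega)=q(\Hodge\omega)$ for all decomposable $\omega$.

If $\xi$ is self-dual and $\eta$ is anti-self-dual, both of unit length, then $\xi+\eta$ is decomposable. Hence $4\langle\mathbf Q\xi,\eta\rangle=q(\xi+\eta)-q(\xi-\eta)=0$. Thus $\mathbf Q$ preserves both eigenspaces of $\Hodge$, and $\mathbf Q\Hodge=\Hodge\mathbf Q$ is the second claim.
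\end{proof}

\subsection{The diagonal form}\label{sub:diag}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By Lemma~\ref{lem:trace}, $\Lambda^2V$ is the orthogonal sum of the joint eigenspaces $E(a,b)$ of $\bR$ and $\Hodge\bR\Hodge$. The Hodge star maps $E(a,b)$ onto $E(b,a)$. So $\bR$ has an orthonormal eigenbasis made up of \emph{pairs} $\omega,\Hodge\omega$ (from $a\ne b$) and of self-dual and anti-self-dual vectors (from $a=b$). Among all orthonormal eigenbases made up of such members, choose one with the most pairs.

Since $\tr\Hodge=0$, the unpaired members are $m$ self-dual vectors $\xi_i$ and equally many anti-self-dual vectors $\eta_i$, where $m\le3$. Call their eigenvalues $\mu_i$ and $\nu_i$. Then
\begin{equation}\label{eq:disjoint}
\mu_i\ne\nu_j\qquad\text{for all }i,j,
\end{equation}
as otherwise $\xi_i,\eta_j$ could be traded for the pair $(\xi_i\pm\eta_j)/\sqrt2$. Pairs contribute nothing to $\tr(\Hodge\bR^k)$, so \eqref{eq:Bianchi} and Lemma~\ref{lem:trace} give
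\[
\sum\mu_i=\sum\nu_i,\qquad\sum\mu_i^2=\sum\nu_i^2.
\]
For $m=1$ or $m=2$ this contradicts \eqref{eq:disjoint}. For $m=3$, \eqref{eq:disjoint} makes every eigenvector of $\bR$ self-dual or anti-self-dual, which contradicts Lemma~\ref{lem:max}. So $m=0$, and the eigenbasis consists of three pairs $\omega_\alpha,\Hodge\omega_\alpha$. All six members are decomposable, since $\omega_\alpha\perp\Hodge\omega_\alpha$.

It remains to see that this basis comes from a basis of $V$. The bivectors $\omega_1$ and $\Hodge\omega_1$ represent a plane $P$ and its complement $P^\perp$. The other four lie in $P\wedge P^\perp\cong P\otimes P^\perp$, where the Pl\"ucker relation says that a $2\times2$ matrix is singular. Hence $\omega_2=e_0\wedge e_2$ with unit vectors $e_0\in P$ and $e_2\in P^\perp$. Complete these to orthonormal bases $e_0,e_1$ of $P$ and $e_2,e_3$ of $P^\perp$. Up to signs, the first two pairs are $e_{01},e_{23}$ and $e_{02},e_{31}$. The only decomposable unit vectors orthogonal to these are $\pm e_{03}$ and $\pm e_{12}$. Thus every $e_{ij}$ is an eigenvector of $\bR$.
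\end{proof}

\subsection{The cubic equation}\label{sub:cubic}

Let $R$ be diagonal in the orthonormal basis $f_0,\dots,f_3$, which we may take to be positively oriented. With the entries \eqref{eq:entries}, put
\[
D=\begin{pmatrix}1&1&1\\ a_1+b_1&a_2+b_2&a_3+b_3\\ a_1b_1&a_2b_2&a_3b_3\end{pmatrix}.
\]
Row operations remove $s$, and expansion along the last row gives
\begin{equation}\label{eq:det}
\tfrac12\det D=\det\begin{pmatrix}1&1&1\\ w_1&w_2&w_3\\ w_1^2-t_1^2&w_2^2-t_2^2&w_3^2-t_3^2\end{pmatrix}
=\Delta_1\Delta_2\Delta_3+\sum_\alpha\Delta_\alpha t_\alpha^2=\det M.
\end{equation}
For a bivector $\omega$ with coordinates $\omega_{ij}=\langle\omega,f_i\wedge f_j\rangle$, let
\[
p(\omega)=(\omega_{01}\omega_{23},\ \omega_{02}\omega_{31},\ \omega_{03}\omega_{12})^t.
\]
Since $\bR$ multiplies $\omega_{0\alpha}$ by $a_\alpha$ and $\omega_{\beta\gamma}$ by $b_\alpha$, the entries of $Dp(\omega)$ are $\frac12\langle\omega,\Hodge\omega\rangle$, $\langle\bR\omega,\Hodge\omega\rangle$ and $\frac12\langle\bR\omega,\Hodge\bR\omega\rangle$. So \eqref{eq:three} states that every eigenframe satisfies
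\begin{equation}\label{eq:system}
D\,p(e_0\wedge e_\alpha)=c_\alpha\,(0,\,1,\,\lambda_\alpha)^t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}, part 1]
Suppose $\det D=0$, and let $(A,B,C)\ne0$ be a row vector with $(A,B,C)D=0$. Then $(B,C)\ne(0,0)$, and \eqref{eq:system} gives
\[
(B+C\lambda_\alpha)\,c_\alpha=0.
\]
Apply this to a smooth local field of eigenframes on $U$. At any point, all indices with $c_\alpha\ne0$ have the same eigenvalue $\lambda_\alpha$, and hence the same $c_\alpha$ by \eqref{eq:Gamma}. As $c_1+c_2+c_3=0$, there are no such indices. So $K$ is integrable by Proposition~\ref{prop:criterion}.

Now suppose that $K$ is integrable but $\det D\ne0$. Take an adapted eigenframe at the point $x=\frac12(f_0+f_1+f_2+f_3)$, and let $v=\sum v_if_i$ be one of $e_1,e_2$. By \eqref{eq:system} we have $p(x\wedge v)=0$, and in particular
\[
(v_0-v_1)(v_2-v_3)=(v_0-v_2)(v_3-v_1)=0.
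\]
Hence three coordinates of $v$ agree. Since $v\perp x$, it is a multiple of one of the four vectors $f_i-\frac12x$. Their scalar products $\delta_{ij}-\frac14$ never vanish, which contradicts $e_1\perp e_2$.
\end{proof}

\subsection{Equivalence under isometries}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}, part 2]
Permuting $f_1,f_2,f_3$ permutes the $w_\alpha$ and the $t_\alpha$ by the same permutation matrix $G$, and turns $M$ into $(\det G)\,GMG^{-1}$. The exchange $f_0\leftrightarrow f_1$, $f_2\leftrightarrow f_3$ changes only the signs of $t_2$ and $t_3$, and so conjugates $M$ by $\diag(1,-1,-1)$. These operations fix $s$ and generate the stated action of $S_4$, which is therefore induced by isometries.

Conversely, let two diagonal tensors be related by an isometry. Isometries preserve $\Hodge$ up to sign, so they preserve the joint spectrum of $\bR$ and $\Hodge\bR\Hodge$. Counted with multiplicity, it consists of the six points $(a_\alpha,b_\alpha)$ and $(b_\alpha,a_\alpha)$. After permuting $f_1,f_2,f_3$, the two tensors thus have the same $s$ and $w_\alpha$, and their $t_\alpha$ agree up to sign. The trace free Ricci tensor has the eigenvalues $t_1+t_2+t_3$ and $t_\alpha-t_\beta-t_\gamma$, whose cubes add up to $24t_1t_2t_3$. So $t_1t_2t_3$ is the same for both tensors. Either the number of sign changes is even, or some $t_\alpha$ vanishes and the number can be taken to be even. In both cases an element of $S_4$ effects the change.
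\end{proof}

\section{Invariants and parametrisation}\label{sec:consequences}

The classification is now proved. We close by deducing its two other forms, \cite[Proposition~1.15 and Theorem~1.17]{S14}. With $s=2\tr\bR$, the Weyl part and the trace free Ricci part of $\bR$ are
\[
\bW=\tfrac12(\bR+\Hodge\bR\Hodge)-\tfrac s{12}\mathbf I,\qquad\bT=\tfrac12(\bR-\Hodge\bR\Hodge).
\]

\begin{Corollary}[invariant criterion]
$K$ is integrable if and only if
\[
\tr\bigl([\bW,\bT]^2\bigr)=\tr(\Hodge\bW^2)=\tr(\Hodge\bW^3)=0
\]
and $\mathbf I$, $\bW$, $\bW^2-\bT^2$ are linearly dependent.
\end{Corollary}

\begin{proof}
For a diagonal tensor the three traces vanish, and by \eqref{eq:det} the linear dependence means $\det M=0$. So it suffices to show that the trace conditions imply diagonalisability. The first makes the skew endomorphism $[\bW,\bT]$ vanish. Then $\bR$ commutes with $\Hodge\bR\Hodge$, and we can choose an eigenbasis as in Section~\ref{sub:diag}. By \eqref{eq:Bianchi} and the other two conditions, the numbers $\mu_i-\frac s{12}$ and $\nu_i-\frac s{12}$ have the same first three power sums. Hence \eqref{eq:disjoint} forces $m=0$, and we conclude as before.
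\end{proof}

For a symmetric form $h$ on $V$, put $(h\varowedge h)_{ijkl}=2(h_{ik}h_{jl}-h_{il}h_{jk})$.

\begin{Corollary}[parametrisation]
The integrable Killing tensors on $S^3$ correspond to the closure of the set of tensors $\frac\kappa2\,h\varowedge h+\frac\rho2\,g\varowedge g$ with $h$ symmetric and $\kappa,\rho\in\mathbb R$.
\end{Corollary}

\begin{proof}
The equation $\det D=0$ says that the three points $(a_\alpha,b_\alpha)$ lie on a curve $A+B(a+b)+Cab=0$ with $(B,C)\ne(0,0)$. A tensor of the stated form is diagonal in an eigenbasis of $h$, with $R_{ijij}=\rho+\kappa h_ih_j$. Its three points lie on $(a-\rho)(b-\rho)=\kappa^2\det h$, so it is integrable. Limits of such tensors are integrable by the two theorems and the compactness of $\mathrm O(V)$.

Conversely, let $R$ be diagonal with $\det D=0$. If the curve is a hyperbola $(a-\rho)(b-\rho)=d\ne0$, then $R$ has the stated form with $h_\alpha=a_\alpha-\rho$, $h_0=h_1h_2h_3/d$ and $\kappa=1/h_0$. Otherwise the curve is a pair of lines ($d=0$) or a line ($C=0$). Giving $d$, respectively $C$, a small non-zero value produces hyperbolas that pass arbitrarily close to the three points, so $R$ lies in the closure.
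\end{proof}

\end{document}
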